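# The Decidability Frontier of Timed Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking HyperMTL with quantifier alternation is undecidable for timed automata in general. We determine for which timed automata it is decidable. In the asynchronous semantics, the answer depends only on whether the fractional parts of timestamps can keep rising, keep falling or keep repeating. Accordingly, every automaton admits any number of alternations, exactly one, or none. A fourth pattern characterises the automata $\mathcal A$ for which inclusion of the language of $\mathcal A$ in that of an arbitrary timed automaton is decidable, and gives the corresponding frontier for the synchronous semantics. All four patterns can be detected in polynomial space. Finally, for every automaton and formula, the timing tolerance needed to make the formula true is a computable real number. These results answer the questions of Ho, Zhou and Jones on bounded variability and timing fuzziness.

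## 1 Introduction

**Background.** Whether a system leaks a secret through its timing depends on how different executions compare. Ho, Zhou and Jones [15] introduced HyperMTL, a real-time counterpart of HyperLTL [8], to specify such *timed hyperproperties*. Many of them alternate quantifiers: every execution involving the secret should be matched by some innocent execution that looks the same. It is shown in [15] that one alternation makes model checking undecidable, and that a fixed time horizon restores decidability. That paper ends by asking whether bounded variability, or some form of timing fuzziness, would do the same.

Behind these questions lies a more basic one. The undecidability proofs use systems built for the purpose, whereas a designer has one particular system and wants to verify its properties. For which systems is this possible?

**Example 1.** A sensor sends reports under one of three schedules.

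- (a) It starts at an arbitrary time and then reports exactly once per time unit.
- (b) It emits a tick at each positive integer time and a non-empty batch of reports between consecutive ticks. Each batch starts more than one time unit after the previous batch ended.
- (c) Consecutive reports are between one and two time units apart.

Each schedule is a deterministic timed automaton with at most two clocks. We will see that, in the asynchronous semantics, all of HyperMTL is decidable for (a). For (b), one alternation is decidable and two are not. For (c), one alternation is already undecidable.

**Contributions.** We classify all timed automata by an effective criterion.

- For the asynchronous semantics, the three behaviours in Example 1 are the only possible ones (Theorem 3). This settles decidability for every automaton and every number of alternations.
- We characterise the automata $\mathcal A$ for which $[\![\mathcal A]\!]\subseteq[\![\mathcal B]\!]$ is decidable with $\mathcal B$ as input. The same condition governs synchronous model checking once the model has an unconstrained proposition (Theorem 4).
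- For arbitrary automata and formulae over unbounded time, we compute to any precision the tolerance on timing constants at which the formula becomes true. Model checking is consequently decidable at a dense set of tolerances (Theorem 16 and Corollary 17).

In particular, bounded variability gives decidability in the synchronous semantics but not in the asynchronous one.

**Related work.** Alternating timed hyperproperties were known to be decidable over bounded time [9,15], over discrete time [6], and for some untimed or one-clock models and specifications [15]. Timed language inclusion is undecidable [1]. It becomes decidable over bounded time [19], under bounded variability [23] and for strongly non-Zeno automata [4]. Ouaknine and Worrell [20] classify it by syntactic resources, such as the number of clocks. We instead give a necessary and sufficient condition on the system, in the spirit of Hopcroft's theorem on inclusion of a fixed language in context-free languages [16]. Asarin et al. [3] classify timed automata by bandwidth, a different invariant.

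We use the automorphisms of time from [5], and grids as they appear in the theory of excluded permutation matrices [18]. Our encodings extend the stacking construction used in [15,19]. Robust acceptance and drifting clocks leave inclusion undecidable [2,13]. Our treatment of fuzziness combines guard enlargement [21] and digitisation [12] with the idea of $\delta$-decisions [10]. Obtaining decidability from a generic computable parameter follows an idea of Jones and Servi [17].

## 2 Timed hyperproperties

**Timed words and automata.** A *trace* is a finite sequence of labelled events with strictly increasing timestamps. We view it as a labelled finite subset of $\mathbb R_{\ge0}$. The *row* of $t$ is $\lfloor t\rfloor$ and its *phase* is $\langle t\rangle=t-\lfloor t\rfloor$.

Timed automata (TAs) are as in [1,15]. They may be nondeterministic and have no silent transitions. Their guards are conjunctions of comparisons $x\bowtie c$ with $c\in\mathbb N$. For a TA $\mathcal A$, we write $S$ for its locations, $X$ for its clocks, $C\ge1$ for a bound on its constants, and $[\![\mathcal A]\!]$ for its language.

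**HyperMTL.** A formula is a prefix of trace quantifiers followed by
$$\psi::=\top\mid\top_\pi\mid p_\pi\mid\neg\psi\mid\psi\wedge\psi\mid\psi\,\mathbf U_I\,\psi\mid\psi\,\mathbf S_I\,\psi ,$$
where $I$ is a non-singular interval with endpoints in $\mathbb N\cup\{\infty\}$. The quantified traces are merged into one trace over a product alphabet, and $\psi$ is evaluated at time $0$. The atom $\top_\pi$ says that $\pi$ has an event now, and $p_\pi$ says that it has one carrying $p$. The operators $\mathbf U_I$ and $\mathbf S_I$ are strict and range over the events of the merge. Our negation is classical. The literal $\neg p_\pi$ of [15] is our $\top_\pi\wedge\neg p_\pi$, and the two conventions translate into each other.

In the *asynchronous* semantics, quantifiers range over $[\![\mathcal A]\!]$. In the *synchronous* semantics, all traces must moreover have the same timestamps as the first. Alternation-free model checking is decidable in both [15].

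**Monadic logic.** Let $\mathsf W$ be weak monadic second-order logic over $(\mathbb R_{\ge0},<,\mathbb N)$. A tuple of finite sets is determined up to automorphism by its *tick word*, which lists in order its points and the integers up to its last point. We use two standard facts [7,22]: $\mathsf W$ is decidable, and every regular condition on tick words is effectively definable in it.

**Local properties.** Let $D\ge1$. For non-integer events $s,t$ of a trace, write
$$s\to_D t\quad\text{if}\quad|\lfloor s\rfloor-\lfloor t\rfloor|\le D\ \text{ and }\ \langle s\rangle\le\langle t\rangle .$$
A property is *$D$-local* if it is MSO-definable over the events from their labels, the relation $\to_D$, and the predicates $t\in\mathbb N$, $\lfloor t\rfloor\ge k$ and $\lfloor t\rfloor-\lfloor s\rfloor\ge k$ for $k\in\mathbb Z$.

A *$D$-copy* of a trace is obtained by giving its non-integer events new phases in $(0,1)$, without changing rows or the relation $\to_D$. Passing to a $D$-copy preserves $D$-local properties.

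For an integer $c$, the comparison of $t-s$ with $c$ is settled by the rows unless they differ by exactly $c$, in which case it is settled by the phases. Hence acceptance by a TA and satisfaction of a quantifier-free formula are $D$-local whenever $D$ bounds their constants. Synchronous quantification preserves $D$-locality, as it only quantifies over labels.

**Lemma 2.** *Let $E$ be a finite set whose elements are assigned rows. Let $\to$ relate only elements at most $D$ rows apart, and suppose it is a total preorder on the elements of any $D+1$ consecutive rows. Then there is $f:E\to(0,1)$ such that:*

1. *for $s,t$ at most $D$ rows apart, $s\to t$ iff $f(s)\le f(t)$;*
2. *if $s$ is in an earlier row than $t$ and $f(s)\le f(t)$, then $s\to^*t$.*

*Proof.* Process the elements in order of rows. When $t$ is processed, let $V$ consist of the processed elements at most $D$ rows before it. Let $s_0$ be a $\to$-greatest element of $V$ with $s_0\to t$, if there is one. If also $t\to s_0$, put $f(t)=f(s_0)$. Otherwise put $f(t)$ above $f(s_0)$, or above $0$ if there is no $s_0$, and below all larger values used so far. This maintains (1).

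We show by induction that $f(s)\le f(t)$ implies $s\to^*t$ whenever $s$ is processed before $t$. For $s\in V$ this follows from (1). Otherwise $s_0$ exists, $s$ was processed before $s_0$, and $f(s)\le f(s_0)$. Thus $s\to^*s_0\to t$. ∎

## 3 Timing patterns

**The classification.** Consider a sequence of non-integer events of a trace whose rows strictly increase. It is *rising* ($\nearrow$), *falling* ($\searrow$) or *level* ($\rightarrow$) if its phases strictly increase, strictly decrease or are all equal. Let $\mathrm{Pat}(\mathcal A)\subseteq\{\nearrow,\searrow,\rightarrow\}$ be the set of kinds for which the traces of $\mathcal A$ contain arbitrarily long sequences. In Example 1 this set is $\{\rightarrow\}$ for (a) and $\{\nearrow\}$ for (b), and it contains all three kinds for (c).

An *$n$-grid* in a trace consists of $n$ rows and $n$ disjoint subintervals of $[0,1)$, such that each of the rows has an event with phase in each of the intervals. We call $\mathcal A$ *grid-free* if, for some $n$, none of its traces contains an $n$-grid.

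**Theorem 3.** *Fix a TA $\mathcal A$ and consider model checking $\mathcal A$ in the asynchronous semantics.*

1. *If $\mathrm{Pat}(\mathcal A)\subseteq\{\rightarrow\}$, the problem is decidable for all of HyperMTL.*
2. *If $\mathrm{Pat}(\mathcal A)$ is $\{\nearrow\}$ or $\{\searrow\}$, it is decidable for $\forall^*\exists^*$ and $\exists^*\forall^*$, and undecidable for $\exists^*\forall^*\exists^*$.*
3. *If $|\mathrm{Pat}(\mathcal A)|\ge2$, it is undecidable for $\exists^*\forall^*$ and $\forall^*\exists^*$.*

Let $\mathcal A^+$ be $\mathcal A$ with one additional, unconstrained proposition. Some such freedom is needed for a synchronous lower bound, since synchronous quantifiers collapse over a one-letter alphabet.

**Theorem 4.** *For a TA $\mathcal A$, the following are equivalent:*

1. *$\mathcal A$ is grid-free;*
2. *it is decidable, given a TA $\mathcal B$, whether $[\![\mathcal A]\!]\subseteq[\![\mathcal B]\!]$;*
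3. *synchronous model checking of $\mathcal A^+$ is decidable for all of HyperMTL;*
4. *synchronous model checking of $\mathcal A^+$ is decidable for $\forall\exists^*$.*

The negative parts are proved in Section 4 and the positive parts in Section 5. All the decision procedures are uniform in $\mathcal A$. We first show that each pattern, if it occurs with unbounded size, occurs periodically.

**Pumping.** A *warp* is an increasing bijection $g:\mathbb R\to\mathbb R$ with $g(0)\in\mathbb Z$ and $g(t+1)=g(t)+1$. Warps preserve all comparisons of time differences with integers. In particular, warps fixing $0$ preserve $[\![\mathcal A]\!]$. Every order-preserving bijection between finite sets of non-zero phases is induced by a warp, and the integer $g(0)$ can be chosen freely.

Fix an accepting run. Its *state at* $m\in\mathbb N$ consists of the location reached by the events before $m$ and the last reset time of each clock ($0$ if it has not been reset). Reset times below $m-C$ are replaced by the symbol *expired*.

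Given also at most two *marked* phases, the *type* of $m$ records:

- the location and the expired clocks;
- the rows of the other reset times, relative to $m$;
- the ordering among their phases, the marked phases and $0$.

The number of types is at most some computable $N$, exponential in the size of $\mathcal A$.

**Lemma 5.** *Suppose $m<m'$, each with its marked phases, have the same type in an accepting run. Split the trace as $\alpha\beta\gamma$, where $\beta$ is the part in $[m,m')$. There is a warp $g$ with $g(m)=m'$, sending the marked phases of $m$ to those of $m'$, such that for all $n\ge0$*
$$\rho_n=\alpha\,\beta\,g(\beta)\cdots g^n(\beta)\,g^n(\gamma)\in[\![\mathcal A]\!].$$

*Proof.* Equality of types lets us choose $g$ so that it also maps the state $q$ at $m$ to the state at $m'$. Then $g^i(\beta)$ leads from $g^i(q)$ to $g^{i+1}(q)$, and $g^n(\gamma)$ is accepted from $g^{n+1}(q)$. ∎

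**Lemma 6.** *For each of the three kinds, the following are equivalent:*

1. *the kind belongs to $\mathrm{Pat}(\mathcal A)$;*
2. *some trace of $\mathcal A$ has a sequence of this kind with more than $N$ events;*
3. *some accepting run has a two-event sequence $s,s'$ of this kind such that $\lfloor s\rfloor$ marked by $\langle s\rangle$ and $\lfloor s'\rfloor$ marked by $\langle s'\rangle$ have the same type.*

*Proof.* Clearly (1) implies (2), and (2) implies (3) by the pigeonhole principle. Given (3), Lemma 5 yields $g$ with $g(s)=s'$. As $g$ preserves the order of phases, $s,g(s),\dots,g^n(s)$ is a sequence of the same kind in $\rho_n$. ∎

Let $J=(f,f')$ with $0\le f<f'<1$. Row $m$ of a run is *elastic on $J$* if it has more than $|S|2^{|X|}$ events in $m+J$, and no unexpired reset time in the states at $m$ and $m+1$ has its phase in $J$.

**Lemma 7.** *If row $m$ is elastic on $J$, there are $k,c\ge1$ with the following property. For every $F\subset J$ with $|F|\in k+c\mathbb N$, the events in $m+J$ can be replaced by suitably labelled events at $m+F$, without changing the state at $m+1$.*

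*Proof.* A clock not yet reset within $m+J$ satisfies the same guards throughout $m+J$. A clock reset within $m+J$ is reset again later in the row, after $m+J$. Up to that reset, its value is in $(0,1)$ whenever it is tested.

So the transitions available in $m+J$ depend only on the location and on the set of clocks reset so far in $m+J$. The run follows a path in a graph whose vertices are these $|S|2^{|X|}$ pairs. Any path with the same endpoints, taken at any times in $m+J$, permits the same continuation. Let $k$ be the length of the given path and $c$ the length of a cycle on it. ∎

**Lemma 8.** *Let $n_0=(2|X|+1)(N+|S|2^{|X|}+3)$. The following are equivalent:*

1. *$\mathcal A$ is not grid-free;*
2. *some trace of $\mathcal A$ has an $n_0$-grid;*
3. *some accepting run has a row $m$ elastic on an interval $J$, and a row $m'>m$ of the same type when the ends of $J$ are marked in both.*

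*Proof.* Clearly (1) implies (2). Given (2), form $2|X|+1$ disjoint groups of $|S|2^{|X|}+3$ consecutive intervals of the grid. For each group, take an open interval $J$ from a point of its first member to a point of its last. Each row of the grid has more than $|S|2^{|X|}$ events with phases in each such $J$. At most $2|X|$ of the intervals $J$ are excluded by reset times, so the row is elastic on one of them. More than $N$ rows are therefore elastic on the same $J$, and two of them have the same type.

Given (3), apply Lemma 5 and put $P=m'-m$. The warp fixes $J$ as a set of phases. Lemma 7 thus applies independently, with the same $k$ and $c$, to all rows $m+iP$ of $\rho_n$ with $0\le i\le n$. Using the same large $F$ in each gives arbitrarily large grids. ∎

**Proposition 9.** *$\mathrm{Pat}(\mathcal A)$ can be computed, and grid-freeness decided, in polynomial space.*

*Proof.* Add three clocks that are silently reset on reaching $1$. One has phase $0$ and the others have guessed phases. Condition (3) of Lemma 6 or Lemma 8 can be checked while guessing a path in the resulting region graph, storing one type and a counter up to $|S|2^{|X|}+1$. ∎

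## 4 Model checking

The model is now fixed and arbitrary, so the specification must extract what it needs from the model's traces. For the asynchronous semantics we use only the atoms $\top_\pi$.

**Extracting lines.** For integers $b\ge0$ and $P\ge1$, a *$(b,P)$-line* is a set $\{b+iP+f_i:i\in I\}$ that is rising, falling or level, where $I\subset\mathbb N$ is finite and all $f_i\in(0,1)$.

A quantifier-free formula $\theta(\bar\pi)$ *supplies* the $(b,P)$-lines of a kind if each of them is, for some choice of $\bar\pi$ in $[\![\mathcal A]\!]$, exactly the set of events at which $\theta$ holds. Other choices of $\bar\pi$ may give other finite sets. Such a formula also supplies the $(b+jP,\ell P)$-lines of that kind, for all $j\ge0$ and $\ell\ge1$.

**Lemma 10.** *Suppose $\mathrm{Pat}(\mathcal A)$ contains $\nearrow$ or $\searrow$. For every kind in $\mathrm{Pat}(\mathcal A)$, some formula supplies the $(b,P)$-lines of that kind, for some $b$ and $P$.*

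*Proof.* Let $\eta=\top_\pi\wedge\neg\top_{\pi'}$. Given a trace $\rho$ and some of its non-zero phases, a warp can move these phases to unused values and fix all other phases of $\rho$. Assign $\rho$ to $\pi$ and its image to $\pi'$. Then $\eta$ selects exactly the events of $\rho$ with the chosen phases.

Take $s,g,\rho_n$ from Lemmas 5 and 6. Put $s_i=g^i(s)$ for $i\in\mathbb Z$, and $P_0=g(0)$.

*Rising or falling lines.* The phases of the $s_i$ are distinct, so an event $e$ of $\alpha\beta\gamma$ shares its phase with at most one of them, say $s_{j(e)}$. Let $L$ bound all $|j(e)|$. For $L<i<n-L$, the events of $\rho_n$ with the phase of $s_i$ are exactly
$$g^{i-j(e)}(e)=s_i+(e-s_{j(e)}),\qquad e\in\beta\text{ with }j(e)\text{ defined}.$$
They form a cluster $s_i+O$, where $O$ is a finite non-empty set of integers independent of $i$ and $n$.

Choose an integer $H>\max O-\min O$ and a multiple $P=\ell P_0\ge2H+2$. Put $b=\lfloor s_{L+1}\rfloor+\min O$. Given a $(b,P)$-line of the right kind, take $n$ large and warp $\rho_n$ so that $s_{L+1+i\ell}$ has phase $f_i$ for each $i\in I$. Select these phases with $\eta$. The selected clusters have diameter below $H$ and lie more than $H$ apart, and their first elements form the line. So $\theta=\eta\wedge\neg(\top\,\mathbf S_{[0,H]}\,\eta)$ supplies it.

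*Level lines.* Here all $s_i$ have the same phase, which we can warp to any $f\in(0,1)$. Then $\eta$ can select a set of points of phase $f$ that includes $\lfloor s\rfloor+iP_0+f$ for $0\le i\le n$.

Let $\theta$, on fresh variables, supply rising or falling $(b,P)$-lines, with $P$ a multiple of $P_0$. Choose $d\ge1$ with $b+d\in\lfloor s\rfloor+P_0\mathbb N$. Let $\theta$ select a line with index set $I$ and all phases above $f$. For large $n$, the formula $\eta\wedge(\top\,\mathbf S_{(d-1,d)}\,\theta)$ selects exactly $\{b+d+iP+f:i\in I\}$. ∎

**Proposition 11.** *If $\mathrm{Pat}(\mathcal A)$ contains $\nearrow$ or $\searrow$, asynchronous model checking of $\mathcal A$ is undecidable for $\exists^*\forall^*\exists^*$. If $|\mathrm{Pat}(\mathcal A)|\ge2$, it is undecidable for $\exists^*\forall^*$.*

*Proof.* Assume first that $\nearrow\in\mathrm{Pat}(\mathcal A)$. Apply Lemma 10, increase starting points and pass to a common multiple of the periods. This gives suppliers of:

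- rising $(a,P)$-lines;
- rising $(a+d,P)$-lines;
- falling or level $(a+d',P)$-lines, if $|\mathrm{Pat}(\mathcal A)|\ge2$.

We can arrange that $2\le d,d'\le P-2$.

We quantify over a *set* by quantifying over the traces in a fresh copy of a supplier. All we know about its range is that it consists of finite sets and includes the supplied lines. The conditions below concern the order of points and the distance from a point, or from $0$, to the next or previous point of a set. They are expressible with $\mathbf U$ and $\mathbf S$. For instance, the steps of $Z$ are at least $P$ iff $Z\wedge(\neg Z\,\mathbf U_{[0,P)}Z)$ holds nowhere. Events of unrelated traces do not affect these conditions, so quantifiers can be moved to the front.

Let $(w_j,w'_j)_j$ be an instance of Post's correspondence problem over $\{0,1\}$, and let $\ell$ exceed the lengths of its words. Using the first supplier, quantify existentially over sets $Y_{j,k}$ and $Y'_{j,k}$ for $1\le k\le\ell$. Let $Y=\{y_0<\dots<y_n\}$ and $Y'$ be their respective unions. A point of $Y_{j,k}$ has label $(j,k)$ and *carries* the $k$th letter of $w_j$, if there is one. The same holds for $Y'$ and $w'_j$. We impose three conditions.

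*(A) Shape.* The sets $Y_{j,k}$ are disjoint. The labels along $Y$ form a non-empty sequence of blocks $(j,1)\cdots(j,\ell)$. We have $y_0\in(a,a+1)$ and $y_{i+1}-y_i\in(P,P+1)$. The same holds for $Y'$. Every point of either set is at distance less than $1$ from an equally labelled point of the other.

*(B) Confinement.* There is no set $Z=\{z_0<\dots<z_i\}$ from the second supplier such that:

- $z_0>a+d$ and the steps of $Z$ are at least $P$;
- the points of $Y\cup Z$ up to $z_i$ are $y_0<z_0<\dots<y_i<z_i$;
- $z_i-y_i\le d-1$.

The same is required for $Y'$.

By (A), the offsets $\xi_i=y_i-a-iP$ are positive and increase by steps below $1$. If they are all below $1$, then no finite set violates (B), because $z_i>a+d+iP$. If some offset exceeds $1$, the first such $\xi_i$ is below $2$. A rising line on $\{0,\dots,i\}$ with phases below $\xi_i-1$ then violates (B).

Hence (A) and (B) force $y_i\in(a+iP,a+iP+1]$, which we call *window $i$*, and likewise for $Y'$. It follows that $Y$ and $Y'$ have the same sequence of labels. Their last points carry no letter, so every point carrying a letter is interior to its window. Each such point is therefore supplied as a singleton.

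*(C) Matching.* For each letter, the points of $Y$ and of $Y'$ carrying it have the same set of phases.

If (A)–(C) hold, then $Y$ and $Y'$ spell the same word, since in each set the letters occur in order of phase. So the instance has a solution. Conversely, a solution gives rising lines satisfying (A)–(C): give the $k$th letter of the common word the same phase in both, and interpolate the other phases.

It remains to express (C). Let $U,V$ be the sets of points carrying a given letter in $Y$ and $Y'$, in either order. Every phase of $U$ is a phase of $V$ iff $V$ is non-empty whenever $U$ is, and no $u\in U$ has a phase that is

- strictly below that of the first point of $V$,
- strictly above that of the last point of $V$, or
- strictly between those of two consecutive points of $V$.

This is a universal statement about singletons in which comparisons $\langle u\rangle<\langle v\rangle$ occur only negatively. We now define these comparisons.

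An *up-probe* is a set $Z$ from the second supplier with $y_0<z_0<\dots<y_n<z_n$, with $z_i-y_i\in(d-1,d+1)$, and with steps at least $P$. Then $z_i$ lies between windows $i$ and $i+1$, and the offsets $\zeta_i=z_i-a-d-iP$ are non-decreasing. Every rising $(a+d,P)$-line on $\{0,\dots,n\}$ is an up-probe.

For $u$ in window $i$, write $\zeta(u)=\zeta_i$. We can compare $\zeta(u)$ with $\langle u\rangle$ by comparing with $d$ the distance from $u$ to the next point of $Z$. *Down-probes* are defined in the same way from the third supplier, with $d'$ and with steps at most $P$.

For $u\le v$, we have $\langle u\rangle<\langle v\rangle$ iff some up-probe satisfies
$$\langle u\rangle<\zeta(u)\quad\text{and}\quad\zeta(v)<\langle v\rangle .$$
One direction holds because $\zeta(u)\le\zeta(v)$. For the other, choose all offsets between the two phases. For $u>v$, the same equivalence holds with down-probes. If these are available, the comparison is existential and the whole formula is in $\exists^*\forall^*$.

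Without down-probes, for $u>v$ we use the following condition:

> There is an up-probe $Z$ with $\zeta(v)<\langle v\rangle$ such that every up-probe $Z'$ with $\zeta'(v)>\zeta(v)$ has $\zeta'(u)>\langle u\rangle$.

If $\langle u\rangle<\langle v\rangle$, choose $Z$ with offsets between these phases. Then $\zeta'(u)\ge\zeta'(v)>\zeta(v)>\langle u\rangle$. If $\langle u\rangle\ge\langle v\rangle$, any candidate $Z$ is defeated by a $Z'$ with all offsets between $\max(0,\zeta(v))$ and $\langle v\rangle$. The comparison is now in $\exists^*\forall^*$, so the whole formula is in $\exists^*\forall^*\exists^*$.

If instead $\searrow\in\mathrm{Pat}(\mathcal A)$, replace every offset $\xi$ by $1-\xi$ throughout the argument. Steps in (A) then lie in $(P-1,P)$. Condition (B) uses $z_0<a+d+1$, steps at most $P$, and $z_i-y_i\ge d+1$. The two kinds of probe exchange roles. ∎

**Inclusion and the synchronous semantics.** Now there is only one sequence of timestamps, and we encode data in the numbers of events in short intervals.

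**Proposition 12.** *If $\mathcal A$ is not grid-free, then inclusion of $[\![\mathcal A]\!]$ in the language of a given TA is undecidable. So is synchronous $\forall\exists^*$ model checking of $\mathcal A^+$.*

*Proof.* It is undecidable whether a finite set of Wang tiles can tile some rectangle so that exactly the outer sides are white (see [11]). Say that adjacent tiles *fit* if their common side has the same colour in both, and each of the two pairs of collinear sides agrees on being white. Adjacent tiles in a solution always fit.

Take $\alpha,\beta,\gamma,m,J,P,k,c$ from the proof of Lemma 8. The *windows* of $\rho_n$ are $m+iP+J$ for $0\le i\le n$. Let $j_0$ be the position in $\rho_n$ of the first event in window $0$. Number the tiles with integers greater than $M=2|\beta|+|\gamma|+k+c$.

In any trace, write $t^+$ for the event after $t$. An event $t$ at position at least $j_0$ *carries* tile $\tau$ if $t^+$ exists and there are exactly $\tau$ events in $(t+P,t^++P)$. Call a trace *good* if:

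1. its $j_0$th event carries a tile with white left and top sides;
2. if $t$ carries a tile whose right side is not white, then $t^+$ carries a tile that fits on its right;
3. if $t$ carries a tile whose bottom is not white, then $t+2P$ is an event carrying a tile that fits below it;
4. if the premises of both (2) and (3) hold, then $(t+2P)^+=t^++2P$.

A TA $\mathcal B$ that ignores labels accepts exactly the traces that are not good. It guesses the event at which a condition fails, and verifies the failure using boundedly many clocks and bounded counters.

A good trace yields a tiling. Conditions (1) and (2) produce its first line of tiles. If the bottom of a line is not white, (2)–(4) produce a next line of the same width. This process stops because the trace is finite.

Conversely, take a tiling of height $h$ and width $w$. Let $n=2h-1$ and choose $f_1<\dots<f_{w+2}$ in $J$. Use Lemma 7 to refill the windows of $\rho_n$ as follows.

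- Every window gets the phases $f_1,\dots,f_{w+2}$.
- Window $2i+1$ also gets $\tau$ phases in $(f_j,f_{j+1})$, where $\tau$ is the tile in position $(i,j)$, for $0\le i<h$ and $1\le j\le w$.
- Every window gets fewer than $k+c$ further phases in $(f_{w+1},f_{w+2})$, so that its size lies in $k+c\mathbb N$.

The event of phase $f_j$ in window $2i$ then carries the intended tile. For any other event $t$ from position $j_0$ on, the interval $(t+P,t^++P)$ contains either only padding of one window, or only events outside windows. In the latter case they come from at most two copies of $\beta$ and from $g^n(\gamma)$. The count is at most $M$, so $t$ carries no tile. The resulting trace of $\mathcal A$ is good. Thus a tiling exists iff $[\![\mathcal A]\!]\not\subseteq[\![\mathcal B]\!]$.

Finally, an MTL formula can state that a labelling of the events by transitions is an accepting run of $\mathcal B$ [14,15]. Let the unconstrained proposition of $\pi_j$ mark the uses of the $j$th transition. The inclusion then becomes a synchronous formula $\forall\pi\,\exists\pi_1\cdots\exists\pi_r\,\psi$ over $\mathcal A^+$. ∎

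## 5 Decidable subcases

**No drift.** Without long rising or falling sequences, rows and phases can be treated separately.

**Proposition 13.** *If $\mathrm{Pat}(\mathcal A)\subseteq\{\rightarrow\}$, asynchronous model checking of $\mathcal A$ is decidable.*

*Proof.* By Lemma 6 and the Erdős–Szekeres theorem, a set of non-integer events of a trace with distinct rows and distinct phases has at most $N^2$ elements. Take a maximal such set. Every non-integer event shares a row or a phase with one of its members. So every trace is covered by $K=N^2+1$ rows and $K$ phases.

In $\mathsf W$, represent a time by its row in $\mathbb N$ and its phase in $[0,1)$. Represent a set covered in this way by $K$ rows, each with a finite set of phases, and $K$ phases, each with a finite set of rows. Membership and all comparisons $t-s\bowtie c$ are definable in this representation. A trace together with an accepting run is a tuple of such sets. Hence every HyperMTL formula over $\mathcal A$ translates into $\mathsf W$. ∎

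**Drift in one direction.** Here two alternations are undecidable, so we cannot translate the formula one quantifier at a time. We show that, with one alternation, all traces can be moved into a fixed subset of time on which monadic logic is decidable.

**Proposition 14.** *If $\mathrm{Pat}(\mathcal A)$ is $\{\nearrow\}$ or $\{\searrow\}$, asynchronous model checking of $\mathcal A$ is decidable for $\forall^*\exists^*$, and hence for $\exists^*\forall^*$.*

*Proof.* Consider $\forall\bar\pi\,\exists\bar\pi'\,\psi$. A *challenge* is the merge $E$ of a choice of $\bar\pi$ in $[\![\mathcal A]\!]$. A *response* to $E$ is a merge $F\supseteq E$ obtained by also choosing $\bar\pi'$ in $[\![\mathcal A]\!]$ so that $\psi$ holds. Both notions are $D$-local for a suitable $D$.

Suppose $\mathrm{Pat}(\mathcal A)=\{\nearrow\}$. By Lemma 6, a sequence of non-integer events with increasing rows and non-increasing phases has length at most $N^2$ in one trace. In a challenge or response it has length at most $K$, where $K$ is $N^2$ times the number of quantifiers.

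The rest of the proof uses only this bound and locality. The case $\{\searrow\}$ therefore follows by replacing each non-zero phase $f$ by $1-f$. This turns $\to_D$ into its converse and so preserves locality.

For every $R\ge1$, in any challenge or response,
$$s\to_R^*t\quad\Longrightarrow\quad\lfloor s\rfloor\le\lfloor t\rfloor+KR.\tag{1}$$
To see this, follow the path and record each new minimum of the row. Successive records differ by at most $R$. Read backwards, they have increasing rows and non-increasing phases, so there are at most $K$ of them.

Put $D'=KD$ and $B=KD'$. Call a response $F$ to $E$ *conservative* if, for non-integer $s,t\in E$,
$$s\to_D^*t\text{ in }F\quad\Longrightarrow\quad s\to_{D'}^*t\text{ in }E .$$
Integer events are never moved below, and all functions are defined on non-integer events.

*Step 1: if $E$ has a conservative response $F$, then so does every $D'$-copy of $E$.*

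Let $f$ give the phases of the copy. By conservativity, for $s,t\in E$ with $s\to_D^*t$ in $F$ we have $f(s)\le f(t)$, and the inequality is strict if $\langle s\rangle<\langle t\rangle$. For $t\in F$ put
$$\mu(t)=\max\big(\{0\}\cup\{f(s):s\in E,\ s\to_D^*t\}\big).$$
Call $t$ *anchored* if $s\to_D^*t\to_D^*s$ for some $s\in E$. In that case $\mu(t)=f(s)$. Choose $\varepsilon>0$ below all gaps between distinct members of $f(E)\cup\{0,1\}$. Give $t$ the phase $\mu(t)$ if it is anchored, and $\mu(t)+\varepsilon\langle t\rangle$ otherwise. This extends $f$.

Suppose $t\to_Dt'$. If their old phases are equal, so are their new ones. Suppose then that $\langle t\rangle<\langle t'\rangle$. We have $\mu(t)\le\mu(t')$. The new phases are strictly ordered if $\mu(t)<\mu(t')$ or if $t'$ is not anchored. If $t'$ is anchored at $s'\in E$, then every $s\in E$ with $s\to_D^*t$ has $f(s)<f(s')$, so $\mu(t)<\mu(t')$.

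We have thus built a $D$-copy of $F$. It is a conservative response to the copy of $E$.

*Step 2: if every challenge has a response, then every challenge has a conservative one.*

Apply Lemma 2 to $\to_{D'}$ on $E$, obtaining a $D'$-copy $E^*$. Let $F$ be any response to $E^*$. Suppose $s\to_D^*t$ in $F$ with $s,t\in E^*$, so that $\langle s\rangle\le\langle t\rangle$. If $\lfloor s\rfloor<\lfloor t\rfloor$, then Lemma 2(2) gives $s\to_{D'}^*t$ in $E^*$. Otherwise (1) shows that their rows differ by at most $D'$, so $s\to_{D'}t$. Thus $F$ is conservative, and Step 1 transfers it to $E$.

*The band.* Let $\vartheta(p)=p/(1+p)$ and $I_h=(\vartheta(h),\vartheta(h+1))$ for $h\in\mathbb N$. Define
$$G_B=\mathbb N\cup\{t\ge0:\langle t\rangle\in I_h\text{ for some }h\text{ with }|h-\lfloor t\rfloor|\le B\}.$$
Suppose $h$ is an $\mathbb N$-valued function that is non-decreasing along $\to_R$. We *fold* a trace along $h$ by giving each $t$ a phase in $I_{h(t)}$, keeping the old order of phases among events with the same value of $h$. The result is an $R$-copy.

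*Step 3: every challenge has a $D'$-copy contained in $G_B$.*

Fold along $h(s)=\min\{\lfloor t\rfloor:s\to_{D'}^*t\}$. By (1), $\lfloor s\rfloor-B\le h(s)\le\lfloor s\rfloor$.

*Step 4: if $E\subseteq G_B$ has a conservative response $F$, then it has one contained in $G_{2B}$.*

For $t\in E$, let $w(t)$ be the index with $\langle t\rangle\in I_{w(t)}$. For $t\in F\setminus E$, let $w(t)=\lfloor t\rfloor+2B$. Put
$$h(s)=\min\{w(t):s\to_D^*t\text{ in }F\}.$$
By (1), $|h(s)-\lfloor s\rfloor|\le2B$.

Moreover $h=w$ on $E$. Indeed, let $s\in E$ and $s\to_D^*t$. If $t\in E$, then $\langle s\rangle\le\langle t\rangle$, so $w(s)\le w(t)$. Otherwise
$$w(t)\ge\lfloor s\rfloor-KD+2B\ge\lfloor s\rfloor+B\ge w(s).$$
We can therefore fold $F$ along $h$ without moving $E$.

By Steps 1–4, the formula holds iff every challenge in $G_B$ has a conservative response in $G_{2B}$.

To decide this, code a non-integer $t\in G_{2B}$ by the number $p=\vartheta^{-1}(\langle t\rangle)$ and the bounded tag $\lfloor t\rfloor-\lfloor p\rfloor$. Code an integer by itself with tag $0$. The order of non-zero phases is then the order of codes, and comparisons of rows and row differences with constants are definable in $\mathsf W$. So are local properties and conservativity. The last statement is therefore a sentence of $\mathsf W$. ∎

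**Grid-free models.** A grid-free trace can be cut into slabs of bounded duration, with only a bounded amount of information passing between them.

**Proposition 15.** *If $\mathcal A$ is grid-free, it is decidable whether some trace of $\mathcal A$ has a given $D$-local property. In particular, inclusion in any TA and synchronous model checking are decidable.*

*Proof.* By Lemma 8, no trace has an $n$-grid for $n=n_0$. Increasing $D$ if necessary, we include acceptance by $\mathcal A$ in the property. Group the rows into *storeys* of $D$ rows, and the storeys into *blocks* of $n$ storeys.

Fix a trace of $\mathcal A$ and a block. Scan the phases upwards, making a cut as soon as all $n$ storeys have had an event since the previous cut. There are fewer than $nD^n$ cuts. Otherwise, for each completed interval choose one witnessing row in each storey. There are $D^n$ possible choices, so $n$ intervals would share a choice, giving an $n$-grid.

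The cuts partition $[0,1)$ into boundedly many *pieces*: the cut points and the remaining intervals. For each such interval, fix a *missing* storey, which has no event with phase in it.

Let $t$ be an event of block $b$. Put it in *slab* $b+1$ if its phase lies in an interval piece and its storey comes after the missing storey of that piece. Otherwise put it in slab $b$.

We claim that if $\lfloor s\rfloor\le\lfloor t\rfloor\le\lfloor s\rfloor+D$, and both phases lie in the same interval piece of the block $b$ of $s$, then $s$ and $t$ are in the same slab.

- If $t$ is in block $b$, different slabs would put a whole storey between $s$ and $t$. This is impossible.
- If $t$ is in block $b+1$, then $s$ is in the last storey of its block and $t$ is in the first storey of its own. Both are in slab $b+1$.

Code an event $t$ of slab $b$ by the position $b+\langle t\rangle$ and a tag. The tag records the label of $t$, the number $\lfloor t\rfloor-nDb\in[-nD,nD)$, and the indices of the pieces containing $\langle t\rangle$ in its own block and in the preceding one. There are finitely many tags.

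Positions and tags determine rows and integrality. For events at most $D$ rows apart, they also determine the order of phases. Within one slab we compare positions. Across slabs, the claim shows that the phases lie in different pieces or at the same cut point, so we compare tags. All predicates of $D$-local logic are thus definable from the code in $\mathsf W$.

The same rules decode an arbitrary finite tagged set into a structure. By Lemma 2, this structure comes from a trace provided that:

- its rows are non-negative;
- $\to_D$ satisfies the hypothesis of Lemma 2 on the non-integer elements;
- no two elements of one row are both integers or are $\to_D$-related in both directions.

These conditions are definable in $\mathsf W$, and they hold for the codes constructed above. It suffices to ask in $\mathsf W$ whether some code satisfies them and the given property. ∎

Propositions 11, 13 and 14 prove Theorem 3. Since $\mathcal A$ and $\mathcal A^+$ have the same timestamps, Propositions 12 and 15 prove Theorem 4. Table 1 lists some instances.

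| Timing of the model | Patterns | Decidable alternations (asynchronous) | Inclusion; synchronous model checking of $\mathcal A^+$ |
|---|---|---|---|
| Bounded duration, integer times, or boundedly many events | none | all | decidable |
| Periodic, Example 1(a) | $\rightarrow$ | all | decidable |
| Drifting batches, Example 1(b) | $\nearrow$ | one | decidable |
| Delays in $[1,2]$, Example 1(c) | $\nearrow\ \searrow\ \rightarrow$ | none | decidable |
| Unconstrained | $\nearrow\ \searrow\ \rightarrow$, grids | none | undecidable |

*Table 1. Instances of the classification. Every model of bounded variability is grid-free.*

**Fuzzy constants.** For models on the undecidable side, we can still decide a formula up to an arbitrarily small tolerance.

For $\delta\in(-1,1)$, obtain $\mathcal A^\delta$ by replacing each positive upper bound $c$ in a guard by $c+\delta$, and each positive lower bound $c$ by $c-\delta$. Obtain $\psi^\delta$ by treating the intervals of $\psi$ in the same way, using $-\delta$ under an odd number of negations.

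Write $\mathcal A\models_\delta\varphi$ if $\varphi$ holds with $\psi^\delta$ as its quantifier-free part, when:

- the leading block of like quantifiers ranges over $[\![\mathcal A]\!]$;
- later existential quantifiers range over $[\![\mathcal A^\delta]\!]$;
- later universal quantifiers range over $[\![\mathcal A^{-\delta}]\!]$.

For example, when $\delta>0$, a $\forall^*\exists^*$ formula now says that all exact executions have witnesses that are correct up to $\delta$. The relation $\models_0$ is ordinary satisfaction, and truth is preserved as $\delta$ increases. Define the *threshold*
$$\delta^*(\mathcal A,\varphi)=\inf\big(\{\delta:\mathcal A\models_\delta\varphi\}\cup\{1\}\big).$$

**Theorem 16.** *In either semantics, given any TA $\mathcal A$, any HyperMTL formula $\varphi$ and any rational $\varepsilon>0$, one can compute $\delta^*(\mathcal A,\varphi)$ to within $\varepsilon$.*

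*Proof.* Fix a rational $r$ and an integer $q\ge1$ with $r\pm1/q\in(-1,1)$. Write $\mathcal A\models_r\varphi$ as a monadic sentence. In every comparison with a perturbed constant, replace the time difference $t-s$ by
$$(\lfloor qt\rfloor-\lfloor qs\rfloor)/q ,$$
which differs from it by less than $1/q$. Call the result $\chi$. Monotonicity in each comparison gives
$$\mathcal A\models_{r-1/q}\varphi\quad\Longrightarrow\quad\chi\quad\Longrightarrow\quad\mathcal A\models_{r+1/q}\varphi .$$

Rescale time by $q$. The new comparisons count integers between two points, up to fixed bounds. The part of $\chi$ after the leading block is therefore a formula of $\mathsf W$, and its truth depends only on the tick word of the leading traces. By the region construction, the tick words of tuples of rescaled traces of $\mathcal A$ form an effectively regular language. Hence $\chi$ is decidable.

If $\chi$ holds then $\delta^*\le r+1/q$, and otherwise $\delta^*\ge r-1/q$. Testing sufficiently closely spaced values of $r$, with $q$ large, locates $\delta^*$. ∎

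**Corollary 17.** *For all but countably many $\delta$, the relation $\mathcal A\models_\delta\varphi$ is decidable given an oracle for approximations of $\delta$. Every open subinterval of $(-1,1)$ contains a computable $\delta$ for which it is decidable outright.*

*Proof.* There are countably many thresholds. If $\delta$ is not one of them, approximate $\delta$ and $\delta^*(\mathcal A,\varphi)$ until they separate. The formula holds iff $\delta>\delta^*$.

For the second claim, enumerate all instances. Using Theorem 16, construct nested closed rational intervals inside the given interval, such that the $i$th has positive length at most $2^{-i}$ and avoids the $i$th threshold. Their common point is computable and is not a threshold. ∎

## 6 Conclusion

Four patterns in the fractional parts of timestamps determine, for each timed automaton, the decidability of asynchronous model checking at every alternation depth, of inclusion in arbitrary timed automata, and of synchronous model checking with an unconstrained proposition. Exact asynchronous verification with alternation already fails for a single jittering timer. Synchronous verification extends beyond both bounded time and bounded variability. Verification up to a tolerance is possible for every model.

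Our results concern finite traces and models without silent transitions, and we have not determined the complexity of the decidable model-checking problems. We also do not know whether $\delta^*(\mathcal A,\varphi)$ is always rational. If it is, every computable irrational tolerance makes model checking decidable.
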